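\documentclass[11pt]{article}
\usepackage{amsthm,amsmath,amssymb,tikz}
\usepackage[margin=1.1in]{geometry}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{rul}{Rule}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\renewcommand{\labelenumi}{{\rm(\alph{enumi})}}
\newcommand{\ch}{\operatorname{ch}}

\begin{document}
\title{A Problem Kernel with $23k$ Vertices for\\ {\sc Dominating Set} on Planar Graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\noindent
Given a planar graph $G$, we compute in polynomial time a subgraph that has
the same domination number $\gamma(G)$ and at most $23\,\gamma(G)$ vertices.
Hence {\sc Dominating Set} on planar graphs has a problem kernel with $23k$
vertices. The earlier bounds were $335k$ (Alber, Fellows, and Niedermeier),
$67k$ (Chen, Fernau, Kanj, and Xia), and $43k$ (Halseth, with the aid of a
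computer). Our two reduction rules only delete vertices and edges, and the
proof uses no computer search.
\end{abstract}

\section{Introduction}

{\bf Motivation.}
The linear problem kernel of Alber, Fellows, and Niedermeier~\cite{AFN} for
{\sc Dominating Set} on planar graphs became the model for data reduction
on sparse graphs. Linear kernels are now known for whole families of
problems~\cite{Meta}, but these general theorems say little about the best
constant. The constant matters, since the kernel is afterwards handed to an
algorithm with superpolynomial running time. Lowering it, possibly to
about~$10$, was posed as an open problem in~\cite{AFN}.

\medskip\noindent
{\bf Problem definition and status.}
A vertex $x$ {\em dominates} its closed neighborhood $N[x]=N(x)\cup\{x\}$.
The {\em domination number} $\gamma(G)$ is the least number of vertices that
together dominate $G$, and {\sc Dominating Set} asks whether
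$\gamma(G)\le k$. On planar graphs the problem is NP-complete~\cite{GJ}.
The kernel of~\cite{AFN} has at most $335k$ vertices. Chen, Fernau, Kanj,
and Xia~\cite{CFKX} obtained $67k$, and Halseth~\cite{Hal} obtained $43k$
with reduction rules found by computer. This is the best bound we are aware
of; see also the recent account in~\cite{Geis}. In the other direction,
Kowalik~\cite{Kow} showed that there is no kernel with
$(7/3-\varepsilon)k$ vertices unless $\mathrm{P}=\mathrm{NP}$.

\medskip\noindent
{\bf Results.}
We give two polynomial time reduction rules that preserve the domination
number, and we prove that a planar graph to which neither applies has at
most $23\,\gamma(G)$ vertices. The kernel is a subgraph of the input. It
has no gadgets or colors, and the parameter does not change. We do not
determine the optimal constant, and we do not reach the value~$10$.

\medskip\noindent
{\bf Relation to previous work.}
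Our rules compare tables of partial solutions across a small boundary. This
is a special case of protrusion replacement~\cite{Meta,GPST}; what is new
is the analysis. It builds on two ideas from~\cite{AFN}: the plane is cut
into regions between pairs of dominating vertices, and a few vertices inside
a region can be exchanged for that pair. Contracting the stars around a
dominating set is also a standard device; for a recent use of the underlying
partition see~\cite{Waw}. We depart from the usual scheme by not multiplying
the number of regions by the size of the largest one. Instead, we count at
the places where three regions meet, and we show that the three cannot all
be large there. No attempt is made to be fast. Linear time kernelizations
with larger constants are known~\cite{Bev}.

\medskip\noindent
{\bf Structure of the paper.}
Section~\ref{sec:rules} states the rules, Section~\ref{sec:kernel} bounds
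the size of a reduced planar graph, and Section~\ref{sec:concl} discusses
other surfaces and what remains open.

\section{The Reduction Rules}\label{sec:rules}

\subsection{Pieces with a Small Boundary}

Let $B$ be a set of at most nine vertices of $G$. Let $Q=Q(B)$ be the
subgraph induced by $B$ and all components of $G-B$ that are dominated
by~$B$. Consider a subgraph $Q'$ of $Q$ that contains $B$, and sets
$X,W\subseteq B$. The vertices of $(V(Q')\setminus B)\cup W$ are called
{\em required}. A set $S$ with $X\subseteq S\subseteq V(Q')$ is
{\em feasible} for $(Q',X,W)$ if it dominates all required vertices in~$Q'$.
Let $f_{Q'}(X,W)$ be the minimum size of a feasible set.

\begin{rul}
If $f_{Q-x}=f_Q$ for some $B$ and some $x\in V(Q)\setminus B$, delete $x$.
\end{rul}

\begin{rul}
If $f_{Q-e}=f_Q$ for some $B$ and some edge $e$ of $Q$, delete $e$.
\end{rul}

\begin{lemma}
If $G'$ arises from $G$ by one of the rules, then $\gamma(G')=\gamma(G)$.
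\end{lemma}
\begin{proof}
Let $Q'$ be $Q-x$ or $Q-e$, and let $D$ dominate $G$. Put $X=D\cap B$, and
let $W$ consist of the vertices of $B$ not dominated by $D\setminus V(Q)$.
Then $D\cap V(Q)$ is feasible for $(Q,X,W)$. Replacing it by a minimum
feasible set for $(Q',X,W)$ gives a dominating set of $G'$ of size at
most~$|D|$. The converse is proved in the same way.
\end{proof}

\begin{lemma}
Both rules can be carried out in polynomial time.
\end{lemma}
\begin{proof}
There are $O(n^9)$ sets $B$. Since $B$ is always feasible in $Q$, we have
$f_Q\le 9$. So the tables can be compared by trying all sets of at most
nine vertices.
\end{proof}

\subsection{Reduced Graphs}

A graph is {\em reduced} if neither rule applies. Every application deletes
a vertex or an edge, so we obtain the following.

\begin{theorem}\label{thm:time}
Every graph $G$ has a reduced subgraph $G'$ with $\gamma(G')=\gamma(G)$,
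and one can be found in polynomial time.
\end{theorem}

Given a feasible set $S$, a required vertex $y$ is {\em private} to
$d\in S$ if $N[y]\cap S=\{d\}$.

\begin{lemma}\label{lem:reduced}
Let $G$ be reduced and $Q=Q(B)$.
\begin{enumerate}
\item For every $x\in V(Q)\setminus B$ there are $X,W$ such that
$f_{Q-x}(X,W)<f_Q(X,W)$ or every minimum feasible set for $(Q,X,W)$
contains~$x$.
\item For every edge $e$ of $Q$ there are $X,W$ such that, in every minimum
feasible set for $(Q,X,W)$, one endpoint of $e$ is private to the other.
\end{enumerate}
\end{lemma}
\begin{proof}
Take $X,W$ at which the tables differ. A feasible set that avoids $x$ stays
feasible in $Q-x$. Deleting $e$ cannot lower the table, and a feasible set
stays feasible in $Q-e$ unless one endpoint is private to the other.
\end{proof}

\section{A Kernel with $23k$ Vertices for Planar Graphs}\label{sec:kernel}

\begin{theorem}\label{thm:main}
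A reduced planar graph $G=(V,E)$ satisfies $|V|\le 23\,\gamma(G)$, and
$|V|\le 23\,\gamma(G)-44$ if $\gamma(G)\ge3$. Hence {\sc Dominating Set}
on planar graphs has a problem kernel with at most $23k$ vertices.
\end{theorem}

The proof has three steps. First, from a dominating set of size $k$ we
decompose the sphere into $2k-4$ triangles joined by bands, and we charge
all other vertices to the triangles. Second, we determine how much a band
can contribute to a triangle. Third, we show that no triangle receives
more than~$11$.

\subsection{Finding a Decomposition into Triangles and Bands}

Draw $G$ on the sphere and fix a dominating set $D$ with $|D|=k\ge3$. Its
elements are the {\em centers}. Every other vertex chooses an adjacent
center as its {\em owner}. We shall add dummy vertices and dummy edges to
the drawing. They only mark boundaries: adjacency and domination always
refer to~$G$.

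\begin{proposition}\label{prop:dec}
After adding dummy vertices, each with an owner, and dummy edges, the
drawing contains a multigraph $K$ with the following properties.
\begin{enumerate}
\item $K$ consists of $2k-4$ edge-disjoint {\em triangles} and of the edges
that join their vertices, the {\em corners}, to their owners. A triangle is
a closed walk of length three that bounds an empty face and passes through
no center.
\item Every other face of $K$, called a {\em band}, is an open disc bounded
by two triangle edges $ab$ and $a'b'$, its {\em ends}, and by two
{\em sides}. The side from $a$ to $a'$ is either the walk $a,u,a'$ through
their common owner $u$, or the single vertex $a=a'$. In the latter case it
is {\em pinched}. The same holds for the side from $b$ to~$b'$.
\item Call a corner {\em shared} if it occurs in more than one angle of a
triangle. The corner in a given angle is shared if and only if one of the
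two sides next to that angle is pinched. The number of corners is
$3(2k-4)$ minus the number of pinched sides.
\item If the edges $ab$ and $bc$ of a triangle are the two ends of one band,
then $a$ and $c$ have the same owner and $b$ is not shared.
\end{enumerate}
\end{proposition}
\begin{proof}
Contract each star formed by a center and the vertices it owns. The other
edges become arcs between centers. Call an arc inessential if it is a loop
bounding an open disc without centers. Essential arcs that are isotopic
relative to $D$ bound discs without centers, so each isotopy class can be
regarded as one thick arc. Add dummy essential arcs from new classes,
without crossings, as long as possible.

We use the standard fact that a maximal system of noncrossing, nonisotopic,
essential arcs cuts the sphere into triangles (see, e.g.,~\cite{Hat}). By
Euler's formula there are $2k-4$ of them. If two edges of a triangle are the
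same arc, then the vertex between them has degree one and the third edge is
a loop.

Each triangle, without the discs of its inessential loops, is a face of the
drawing. Undo the contraction. Every angle of this face becomes a walk on
the vertices of one star. Choose a vertex on each of the three walks. If it
is the center, replace it by a dummy leaf attached to the center inside the
face. Join the three chosen vertices by dummy edges inside the face. This
defines~$K$.

Contracting the edges of $K$ between corners and owners gives the
triangulation with every arc doubled, which proves (a), (b), and (d). If a
corner occurs in $j$ angles, then these are linearly ordered, starting from
the edge to its owner, and the $j-1$ gaps between them are pinched sides.
This proves~(c).
\end{proof}

\begin{figure}[t]
\centering
\begin{tikzpicture}[scale=.95,
 p/.style={circle,draw,fill=white,inner sep=1.7pt},
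 q/.style={circle,fill,inner sep=2pt}]
\node[q,label=above:$u$] (u) at (2,1.4) {};
\node[q,label=below:$v$] (v) at (2,-1.4) {};
\node[p,label=above:$a$] (a) at (0,.6) {};
\node[p,label=below:$b$] (b) at (0,-.6) {};
\node[p,label=left:$c$] (c) at (-1.1,0) {};
\node[p,label=right:$a'$] (A) at (4,.6) {};
\node[p,label=right:$b'$] (B) at (4,-.6) {};
\node[p,label=below:$s$] (s) at (1.1,.2) {};
\node[p,label=right:$m$] (m) at (2.3,0) {};
\draw (a)--(u)--(A) (b)--(v)--(B) (u)--(s)--(b) (u)--(m)--(v);
\draw[dashed] (a)--(b)--(c)--(a) (A)--(B);
\node[p,label=above:$a$] (a2) at (8,1.2) {};
\node[p,label=left:$c$] (c2) at (6.5,-.3) {};
\node[p,label=right:$c'$] (C2) at (9.5,-.3) {};
\node[q,label=below:$w$] (w) at (8,-1.4) {};
\node[p,label=above:$x$] (x) at (8,-.3) {};
\draw (c2)--(w)--(C2) (c2)--(x)--(C2) (x)--(w);
\draw[dashed] (c2)--(a2)--(C2);
\end{tikzpicture}
\caption{Left: a triangle $abc$ and a proper band with a spoke $s$ and a
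deep vertex $m$. Right: a band pinched at $a$, with a long vertex~$x$.}
\label{fig:band}
\end{figure}

We always view a band as cut open along its boundary, so that different
occurrences of a vertex on the boundary count as different vertices. An
occurrence belongs to a set if the vertex does. We write $x\sim y$ for
adjacency by an edge of $G$ in the band or on its boundary. Every
{\em interior} vertex of a band is adjacent to a center on the boundary, so
a band with two pinched sides has no interior vertices. A band with exactly
one pinched side is called {\em pinched}, and a band with none is
{\em proper}; see Fig.~\ref{fig:band}. We use the same words for their ends.

An {\em ear} is an interior vertex whose only neighbors are a corner $a$ and
its owner~$u$. It can be drawn on either side of the edge $ua$. For the
purpose of counting, we put one copy on each side.

\begin{definition}
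Consider the end $ab$ of a proper band. Call $a,b$ the {\em near} corners
and $a',b'$ the {\em far} corners. At the end $ca$ of a band pinched at $a$,
only $c$ is near and only $c'$ is far. An interior vertex is
\begin{itemize}
\item a {\em spoke} if it is adjacent to a near corner and to no far corner,
\item {\em long} if it is adjacent to a near corner and to a far corner,
\item {\em deep} if it is adjacent to no near and no far corner.
\end{itemize}
Their numbers are $\sigma$, $\lambda$, $\delta$, and $\mu=\lambda+\delta$.
The {\em weight} $\omega$ of the end counts $1/2$ for each long vertex, each
deep vertex, and each spoke that is an ear, and $1$ for every other spoke.
So $\omega\le\sigma+\mu/2$. The {\em charge} $\ch$ of an end is its weight
minus $1/2$ for each pinched side of its band.
\end{definition}

Every interior vertex contributes exactly $1$ to the total weight. By
Proposition~\ref{prop:dec}(c),
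\begin{equation}\label{eq:count}
|V|\le k+\sum_{\text{triangles }abc}\bigl(3+\ch(ab)+\ch(bc)+\ch(ca)\bigr).
\end{equation}

\subsection{Solutions and Witnesses at a Triangle}

From now on $G$ is reduced. Fix a triangle $abc$ whose corners have the
owners $u,v,w$, not necessarily distinct. Let $J\subseteq V$ consist of the
interior vertices of its bands and of those among $a,b,c$ that are neither
shared nor dummies. Let $B$ consist of $u,v,w$ and the other vertices of
$V\setminus J$ on the boundaries of these bands. The latter all lie on the
three opposite ends, so $|B|\le9$. Moreover, $N[J]\subseteq J\cup B$, and
$\{u,v,w\}$ dominates $J\cup B$. In particular, $J$ lies in $Q=Q(B)$.

Call a minimum feasible set {\em canonical} if, among the minimum feasible
sets for the same triple, it has the most vertices from $\{u,v,w\}$ and,
subject to this, the fewest interior vertices of the bands at~$abc$.

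\begin{definition}
A {\em solution} is a canonical set for some $(Q,X,W)$. A {\em witness} of
an interior vertex $x\in J$ is a canonical set for some $(Q-x,X,W)$ with
$f_{Q-x}(X,W)<f_Q(X,W)$. An interior vertex is a {\em guard} if it belongs
to a solution, and a {\em clause} otherwise.
\end{definition}

A solution dominates $J$. A witness of $x$ dominates $J\setminus\{x\}$ and
avoids $N[x]$. By Lemma~\ref{lem:reduced}, every clause has a witness, and
every edge at a vertex of $J$ has a solution in which one endpoint is
private to the other. We call it a {\em solution for that edge}. In
particular, no two clauses are adjacent.

\begin{lemma}\label{lem:exchange}
Let $S$ be a solution or a witness.
\begin{enumerate}
\item Let $\emptyset\ne T\subseteq S\cap J$. If $F\subseteq\{u,v,w\}$
dominates all required vertices that $S\setminus T$ does not dominate, then
$|T|<|F\setminus S|$. In particular, if $S$ meets $J$, then
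$|S\cap J|<|\{u,v,w\}\setminus S|$.
\item $S$ contains at most one interior vertex of each band, called its
{\em pivot} in that band. If there is a pivot, then the owners of the two
corners of an end of the band are distinct and not in $S$. Moreover, for
every boundary vertex $t$, the pivot has a private vertex outside~$N[t]$.
\item If $S$ is a witness of $x$, then no vertex of $Q$ dominates both $x$
and all private vertices of a pivot.
\end{enumerate}
\end{lemma}
\begin{proof}
If (a) failed, then $(S\setminus T)\cup F$ would be feasible, and either
smaller than $S$ or of the same size with more vertices from $\{u,v,w\}$.
For (b), apply (a) to the interior vertices of the band in $S$ and the two
owners. If $t$ dominated all private vertices of the pivot, exchanging the
pivot for $t$ would contradict the choice of~$S$. If (c) failed, the
corresponding exchange would give $f_Q(X,W)\le|S|$.
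\end{proof}

The following notions describe how an end interacts with the other two.

\begin{definition}
Consider an end of the triangle, say $ab$.
\begin{itemize}
\item For a boundary vertex $t$, the end is {\em $t$-narrow} if all its
spokes and deep vertices are adjacent to~$t$. It is {\em narrow} if it is
$t$-narrow for some $t\in\{u,v,a,b\}$, and {\em clear} if
$\sigma=\delta=0$.
\item It is {\em $a$-open} if some solution contains $a$ and has a pivot in
its band. It is {\em closed} if it is neither $a$-open nor $b$-open and no
solution contains both $a$ and~$b$.
\item A {\em probe} of the end is a set that has a pivot in its band and is
either a solution or a witness of a vertex of this band other than an ear.
The end is {\em active} if it has a probe, and {\em passive} otherwise.
\end{itemize}
\end{definition}

A probe dominates all interior vertices of the other bands of the triangle.

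\subsection{The Weight of an End}

We first consider a proper end $ab$. Its band has the boundary
$u,a,b,v,b',a'$, and pivots are taken in this band. Every statement has a
mirror image, obtained by exchanging $u$ with $v$ and $a$ with~$b$. Spokes
and long vertices are called {\em attached}. Planarity gives three facts,
which we use throughout.

\begin{description}
\item[(P1)] The attached vertices are linearly ordered by their edges to $a$
and $b$, starting next to~$u$. If $x<y$ and $x\sim b$, then $y\sim b$ and
$y\not\sim a$. If $x$ is attached and $x\sim u$, then the path from $u$
through $x$ to a near corner cuts off a {\em pocket} that contains all
earlier attached vertices. Vertices in the pocket are adjacent neither to
$v$ nor to a far corner. By Lemma~\ref{lem:exchange}(b), {\em a pivot in
this pocket has $b$ as a private vertex}. No interior vertex other than $x$
dominates attached vertices on both sides of~$x$.
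\item[(P2)] A long vertex, with its edges to the corners, separates $u$
from~$v$. Hence $\lambda\le2$, and of two long vertices the first is
adjacent to $u$ and the second to~$v$. If $\lambda\ge1$, the other interior
vertices fall into a {\em $u$-part}, not adjacent to $v$, and a
{\em $v$-part}, not adjacent to $u$, with no edges between them.
\item[(P3)] The interior vertices span no $K_4$ and no $K_{2,3}$, and two
attached vertices have at most one common interior neighbor. Otherwise,
identifying $u$ with $v$ outside the band and $a$ with $b$ would give a
plane $K_5$ or $K_{3,3}$.
\end{description}

\begin{lemma}\label{lem:passive}
At a passive end, proper or pinched, no two interior vertices are adjacent,
and no two satisfy $N(z)\subseteq N(x)$. A passive proper end has
$\omega\le5/2$, and $\omega\le2$ if it is narrow.
\end{lemma}
\begin{proof}
All interior vertices are clauses. If $N(z)\subseteq N(x)$, then a witness
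of $x$ has the pivot~$z$. This contradicts passivity or, if $x$ is an ear,
Lemma~\ref{lem:exchange}(b).

Call a spoke full if it is not an ear. It is then adjacent to $u$ and $b$,
or to $v$ and~$a$. By (P1) and symmetry, we may assume the former for all
full spokes. If $s<s'$ are full, then $N(s)=\{u,a,b\}$ and
$N(s')=\{u,v,b\}$. This excludes all further spokes and all long and deep
vertices, so $\omega=2$. Hence let there be at most one full spoke. The
remaining spokes and the long and deep vertices count $1/2$ each.

If a deep vertex is adjacent to both centers, the other remaining vertices
are ears. Then $\omega\le5/2$, and equality needs both ears, in which case
the end is not narrow. Otherwise each center has at most two remaining
neighbors: one deep vertex alone, or an ear and a long vertex. Without a
full spoke this gives $\omega\le2$. With a full spoke $s$, each center has
at most one, and again $\omega\le2$. Indeed, a long vertex $x$ comes after
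$s$, so $x\sim b$. If $x\sim v$, this excludes the ear at~$b$. If $x\sim u$,
then $N(s)\not\subseteq N(x)$ forces $s\sim a$, which excludes the ear
at~$a$.
\end{proof}

If $u$ and $v$ are the same vertex of $G$, the end is passive. In the next
three lemmas we assume that they are different, and we ignore the copies of
ears at the far corners.

\begin{lemma}\label{lem:clause}
\leavevmode
\begin{enumerate}
\item Every guard dominates all deep vertices. An interior neighbor of a
clause $z$ is a guard, and it dominates every interior vertex that is
adjacent to the same corners as~$z$.
\item If two clauses $x,z$ are adjacent to the same corners, then every
witness of $x$ has the pivot $z$ or dominates $z$ by a center. There are at
most two deep clauses.
\item If $\lambda\ge1$ and some pivot is deep, then $\lambda=1$ and the long
vertex is private to this pivot. If $\lambda=2$, then $\delta\le1$. In all
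cases $\mu\le4$.
\item If $\sigma,\delta\ge1$ and all deep vertices are adjacent to both
centers, then $\lambda=0$ and $\delta\le2$. If, in addition, a spoke is a
guard, then $\delta=1$.
\end{enumerate}
\end{lemma}
\begin{proof}
(a) A solution with a pivot avoids $u$ and~$v$. In a solution for an edge
at $z$, the vertex $z$ is private, so the corners adjacent to $z$ are
avoided as well.

(b) By (a), every interior neighbor of $z$ is adjacent to~$x$, which gives
the first claim. Among three deep clauses, each would therefore be the only
one not adjacent to some center. There are only two centers.

(c) Let the deep pivot lie in the $u$-part. Its private vertex outside
$N[u]$ can only be the first long vertex, and (P2) gives $\lambda=1$.

So for $\lambda=2$ no deep vertex is ever a pivot, and by (b) each part
contains at most one. If both parts contain one, there is no guard. A
witness of the first long vertex then fails to dominate the deep vertex in
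the $u$-part.

Finally, (a), (b), and (P3) give $\delta\le4$, with equality only for two
guards and two clauses. A long vertex would be a third common neighbor of
these guards.

(d) The paths $u,m,v$ through the deep vertices $m$ exclude long vertices
and order the deep vertices linearly. Only the first can be adjacent to a
spoke. Suppose that $\delta\ge3$. Then every guard is a deep vertex strictly
between the first and the last. By (b), the last is the pivot of a witness
of the first. Its private vertices outside $N[u]$ and outside $N[v]$ must be
$v$ and~$u$. So the witness contains no corner and does not dominate the
spokes, a contradiction.
\end{proof}

An attached vertex is {\em inner} if there is a spoke before it and a spoke
after it. An inner vertex is a {\em $u$-break} if it is adjacent to $u$ and
is the first attached vertex not adjacent to~$a$. A {\em $v$-break} is the
mirror image. There is at most one break, since a $v$-break would lie in the
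pocket of a $u$-break.

\begin{lemma}\label{lem:spokes}
\leavevmode
\begin{enumerate}
\item Every inner clause is a break.
\item $\sigma\le4$. If $\sigma=4$, then some inner spoke is a guard,
$\lambda=0$, and the end is $a$-open and $b$-open.
\end{enumerate}
\end{lemma}
\begin{proof}
(a) Let $y\sim u$ be an inner clause, and take a witness of~$y$. A pivot in
the pocket of $y$ would have $b$ as a private vertex, and then the spokes
after $y$ would not be dominated. So the earlier spokes are dominated by a
corner that is not adjacent to~$y$. By (P1) this corner is $a$, and $y$ is a
$u$-break.

(b) Let $y<y'$ be attached guards, and fix a solution containing each. We
claim that, up to symmetry,
\begin{equation}\label{eq:cross}
\text{$b$ is private to $y$,\quad or\quad $y'$ is private to $y$ and
$y'\sim v$.}
\end{equation}
If $y'\sim u$ or $y\sim v$, this follows from (P1). Otherwise let
$r\notin N[u]$ be private to $y$, and let $p\notin N[v]$ be private
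to~$y'$. Unless $r\in\{b,y'\}$ or $p\in\{a,y\}$, the path from a near corner
through $y,r$ to $v$ and the path from a near corner through $y',p$ to $u$
would cross. This proves~\eqref{eq:cross}.

Now let $y$ and $y'$ be inner. The spokes after $y'$ are not adjacent to
$y$, so the solution containing $y$ dominates them by a corner. This rules
out the first alternative in~\eqref{eq:cross}. In the second, that corner
is not adjacent to $y'$, so $y'$ is a $v$-break. Together with (a), at most
one inner vertex is not a break. Hence there are at most two inner vertices,
and $\sigma\le4$.

Let $p<q<y<r$ be four spokes. By symmetry, one of $q,y$ is a $u$-break and
the other is a guard. If $y$ were the break, then $b$ would be private to
the guard $q$, and $r$ would not be dominated. So $q$ is the break and $y$
is a guard. The spokes $q,y,r$ are adjacent to $b$ and not to~$a$.

{\em There is no long vertex.} A long vertex is not inner and is not in the
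pocket of $q$, so it comes after~$r$. Then all spokes lie in the $u$-part.
A spoke that is a pivot has $b$ or the first long vertex as a private
vertex, so its solution avoids~$b$. Hence $y$ is adjacent to $q$ and $r$,
and these two are clauses. By Lemma~\ref{lem:clause}(b), a witness of $q$
has the pivot~$r$. Every interior neighbor of $r$ dominates $q$ and so
equals~$y$. Thus $y$ dominates $q$ and $N[r]$, contrary to
Lemma~\ref{lem:exchange}(c).

{\em The end is $a$-open and $b$-open.} Suppose not. We first show that $q$
and $r$ are clauses whose witnesses have no pivot. Once they are known to be
clauses, Lemma~\ref{lem:clause}(b) says that the only possible pivot of a
witness of one of them is the other.

If the end is not $b$-open, every guard dominates $q,y,r$, so $y$ is the
only guard. A witness of $q$ or $r$ with a pivot contains $a$ in order to
dominate~$p$. All private vertices of the pivot then lie in $N[b]$, contrary
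to Lemma~\ref{lem:exchange}(b).

If the end is not $a$-open, every solution with a pivot contains $b$,
because no interior vertex dominates four spokes. By~\eqref{eq:cross}, $q$
and $r$ are clauses. They are never private to a guard, so they have no
interior neighbors. As a pivot, neither of them would dominate~$y$.

So a witness of $q$ contains $v$, and a witness of $r$ contains~$u$. Hence
$y\sim u$, $y\sim v$, $q\not\sim v$, and $r\not\sim u$. In a solution for
the edge $yu$, the vertex $y$ is not private to $u$, since $r$ is dominated.
So $u$ is private to~$y$. This solution avoids $a$ and dominates $p$ by~$b$.
Likewise, in a solution for $yv$ the vertex $v$ is private to $y$, since $q$
is dominated. This solution avoids $b$ and dominates $p$ by~$a$. So the end
is $a$-open and $b$-open after all.
\end{proof}

\begin{lemma}\label{lem:wide}
\leavevmode
\begin{enumerate}
\item If $\delta\ge1$ and two spokes are guards, then $\delta=1$ and
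$\lambda\le1$.
\item If $\sigma\ge2$ and $\sigma+\mu\ge6$, then $(\sigma,\mu)$ is $(2,4)$
or $(3,3)$, and the end is $a$-open and $b$-open.
\end{enumerate}
\end{lemma}
\begin{proof}
(a) Let $y<y'$ be these guards. By (P3) there is only one deep vertex~$m$.
Suppose that $\lambda=2$, with $y,y',m$ in the $u$-part, and let $x$ be the
first long vertex. Then $m$ lies in the pocket of $y'$, so all guards lie in
the pocket of~$x$. Hence $x$ is a clause, $x\sim b$, and every solution with
a pivot avoids~$b$. A solution for the edge $xb$ contains $b$ and avoids
$u$, so it does not dominate~$m$, a contradiction.

(b) We have $\delta\ge1$, and either $\mu\ge3$, or $\sigma=4$ and
$\delta=\mu=2$. By (a), the number $j$ of spokes that are guards is at
most one.

Suppose that three spokes $p<q<r$ are clauses. Then $q$ is, say, a
$u$-break, so Lemma~\ref{lem:clause}(b) applies to $q$ and~$r$. If one of
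them is the pivot of a witness of the other, then every deep vertex is a
guard adjacent to both. This gives $\delta=1$ and $\lambda\le1$, which is
impossible. Otherwise their witnesses contain different centers and no
pivots. Then all deep vertices are adjacent to both centers, contrary to
Lemma~\ref{lem:clause}(d). So one or two spokes are clauses, and
$j+\mu\ge4$.

We need two observations. Call a clause spoke {\em guarded} if it has a
witness whose pivot is a guard.

\smallskip
{\em (i) If a spoke $s$ is guarded, the end is $t$-open for a corner
$t\sim s$. If two spokes are guarded, it is $a$-open and $b$-open.}
A solution containing the guard in question dominates $s$ by a corner. For
the second claim, suppose that $s,s'$ are guarded and the end is not
$b$-open. Then both are adjacent to $a$, and we may assume that
$s'\not\sim b$. The guard $d$ in the witness of $s$ is adjacent to~$s'$. A
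solution for the edge $ds'$ avoids $a$ and $b$, so $d\sim s$, a
contradiction.

\smallskip
{\em (ii) If there are at least two guards and two deep clauses $m,m'$,
then no center is adjacent to both $m$ and~$m'$.}
Suppose that $u$ is. By (P3) there are exactly two guards $g,h$, and one of
them, say $g$, lies inside the cycle $u,m,h,m'$. Then $g\sim u$. The private
vertex of $g$ outside $N[u]$ must be $h$, so $g\sim h$ and $h\sim v$. By
Lemma~\ref{lem:clause}(b), one of $m,m'$ is the pivot of a witness of the
other, since $v$ cannot serve in both witnesses. This witness dominates a
clause spoke by a corner, so $u$ or $v$ is not private to the pivot. Then
$h$ or $g$ contradicts Lemma~\ref{lem:exchange}(c).

\smallskip
Let $\Gamma$ be the set of guards that are spokes or deep. It is a clique,
and its members are adjacent to all deep clauses. In each of the following
cases we find $j+\mu=4$. This implies that exactly two spokes are clauses
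and that $(\sigma,\mu)$ is as claimed.

{\em Case $\lambda=0$.} There is no $K_4$, so $|\Gamma|=2$ and there are two
deep clauses. By (ii), both clause spokes are guarded, and (i) applies.

{\em Case $\lambda=2$.} Here $\delta=j=1$. Let the deep vertex $m$ lie in the
$u$-part. The guard spoke lies in the pocket of the first long vertex and
has $b$ as a private vertex, so there is no spoke in the $v$-part. The
witnesses of the clause spokes avoid $u$, and $m$ is never a pivot. So both
spokes are guarded, and (i) applies.

{\em Case $\lambda=1$.} Let $x$ be the long vertex. As $j+\delta\ge3$, the
set $\Gamma$ is not empty. So $\Gamma$ and all deep vertices lie in one
part, say the $u$-part. If there were two deep clauses, one would be a pivot
and hence adjacent to~$x$. Then $x$ would be a second guard, contrary
to~(ii). So there is at most one deep clause. Deep guards are adjacent to
$x$, so (P3) gives $|\Gamma|=2$ and exactly one deep clause $m$, with
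$m\not\sim x$. Thus $x$ is a clause and $m$ is never a pivot. Every clause
spoke in the $u$-part is therefore guarded.

By (i), we may assume that some spoke lies in the $v$-part. In a solution
containing a deep guard, $x$ is private. So the spokes of the $v$-part are
dominated by $b$, the end is $b$-open, and $x\not\sim b$. These spokes have
no interior neighbors. There is only one of them, since a witness of an
earlier one could not dominate a later one. The other clause spoke lies in
the $u$-part and is not adjacent to~$b$. By (i), the end is $a$-open.
\end{proof}

We now collect the bounds for proper ends.

\begin{proposition}\label{prop:proper}
Let $ab$ be a proper end.
\begin{enumerate}
\item $\omega\le9/2$. If $\omega=9/2$, then $\delta\ge1$ and the end is
$a$-open and $b$-open. If it is moreover $u$-narrow, then it has a probe
that avoids~$b$.
\item If the end is closed, then $\omega\le7/2$. If it is closed and
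$u$-narrow, then $\omega\le3$.
\item If the end is $b$-narrow, then $\omega\le4$. This improves to
$\omega\le7/2$ if it is not $b$-open, and to $\omega\le3$ if it is not
$a$-open.
\item If the end is $t$-narrow for all $t\in\{v,b\}$, then $\omega\le3$.
For $\{a,b\}$ or $\{u,v\}$ the bound is $2$, and for $\{u,v,b\}$ it is~$1$.
In particular, a clear end has $\omega\le1$.
\end{enumerate}
\end{proposition}
\begin{proof}
The last bound in (d) only needs planarity: there is no deep vertex, at most
one spoke is adjacent to both centers, and such a spoke excludes long
vertices. For a passive end, everything else follows from
Lemma~\ref{lem:passive}. So we may use the last three lemmas.

(a) They show that $\sigma+\mu/2\le9/2$, with equality only for
$(\sigma,\mu)=(4,1)$ and $(3,3)$. In both cases $\delta\ge1$ and the end is
$a$-open and $b$-open. Let it be $u$-narrow. The inner spokes lie in the
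pocket of the last spoke. If one of them is a guard, its solutions
avoid~$b$. Otherwise $\sigma=\mu=3$ and the inner spoke is a $u$-break. Its
witness avoids $u$ and $b$. It has a pivot, because by
Lemma~\ref{lem:clause}(d) not all deep vertices are adjacent to~$v$.

(b) Here every guard dominates all spokes. By the lemmas, $\omega>3$ is
possible only if $(\sigma,\mu)=(2,3)$, or if $\sigma=3$ and $\mu\ge1$.

Let $(\sigma,\mu)=(2,3)$, so that $\omega\le7/2$, and suppose that the end is
$u$-narrow. A deep guard would lie in the pocket of the second spoke, which
(P1) forbids. So all deep vertices are clauses. By Lemma~\ref{lem:wide}(a),
some spoke is a clause, and its witness avoids $u$ and all guards. Hence
either $v$ dominates all deep vertices, or $\delta=1$ and the deep vertex is
the pivot. In both cases Lemma~\ref{lem:clause} gives $\mu\le2$, a
contradiction.

Now let $p<y<r$ be the spokes and $\mu\ge1$. Only $y$ can be a guard. Suppose
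that it is a clause, say a $u$-break. A solution for the edge $yb$ avoids
$u$ and $a$, so $p\sim b$. A witness of $p$ then has to dominate $y$ and $r$
by~$v$. So $y\sim v$ and $N(r)=\{v,b\}$, and a witness of $y$ cannot
dominate~$r$. Thus $y$ is a guard, adjacent to $p$ and~$r$.

Suppose that $r\sim u$. Then $y$ and all deep vertices lie in the pocket of
$r$, and $y\sim b$. A witness of $p$ avoids $u$ and $y$, so $\delta=0$.
Hence $\lambda\ge1$ and $r\not\sim v$. A solution for the edge $rb$ avoids
$u,a,y$, so $p\sim b$. A witness of $p$ must now have the pivot $r$. But $y$
dominates $p$ and $N[r]$, contrary to Lemma~\ref{lem:exchange}(c).

So $r\not\sim u$ and, symmetrically, $p\not\sim v$. The end is not
$u$-narrow, and the path $u,p,y,r,v$ excludes long vertices. If
$\delta\ge2$, then the witnesses of $p$ and $r$ have no pivots. All deep
vertices are then adjacent to both centers, contrary to
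Lemma~\ref{lem:clause}(d). So $\mu=1$ and $\omega\le7/2$.

(c) Here $\delta=0$. The cases $\sigma\le2$ and $\sigma=4$ follow from
$\lambda\le2$ and Lemma~\ref{lem:spokes}. Let $p<y<r$ be the spokes and
$\lambda\ge1$. It suffices to show that $\lambda=1$ and that the end is
$a$-open.

If $y$ lies in the $v$-part, it is not a break and so is a guard. As
$y\not\sim a$, it does not lie in a pocket of $p$, so $p$ lies in the
$u$-part. The private vertex of $y$ outside $N[v]$ is the last long vertex,
which is adjacent to~$b$. Hence $\lambda=1$, and a solution containing $y$
dominates $p$ by $a$, as required.

So let $y$ lie in the $u$-part, and suppose that $\lambda=2$ or the end is
not $a$-open. The spoke $p$ is a clause, since otherwise $b$ would be private
to it and $r$ would not be dominated. A witness of $p$ has a pivot $d$ that
dominates $y$ and~$r$.

If $r$ lies in the $v$-part, then $d$ is the only long vertex, so the end is
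not $a$-open. A solution for the edge $dy$ avoids $a$ and~$b$. But neither
$d$ nor $y$ dominates all three spokes.

If $r$ lies in the $u$-part, its pocket contains only $p$ and $y$, so
$d\in\{y,r\}$ and $y\sim r$. A solution with pivot $y$ or $r$ avoids $b$,
since $b$ or the first long vertex is private. It also avoids~$a$. This is
clear if the end is not $a$-open, and for $\lambda=2$ all private vertices
would otherwise lie in~$N[b]$. So the pivot dominates all three spokes.
Hence $r$ is a clause, $y$ is a guard adjacent to $p$, and $d=r$. By
Lemma~\ref{lem:clause}(a), $N[r]\subseteq N[y]$, contrary to
Lemma~\ref{lem:exchange}(c).

(d) For $\{v,b\}$, an inner spoke would be neither a guard nor a break, so
$\sigma\le2$ and $\delta=0$. For $\{a,b\}$, we have $\sigma\le1$ and
$\delta=0$. For $\{u,v\}$, we have $\sigma\le1$, and the bound follows from
Lemma~\ref{lem:clause}(c) and~(d).
\end{proof}

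Pinched ends are simpler.

\begin{proposition}\label{prop:pinched}
Let $ca$ be an end of a band pinched at $a$, with boundary $w,c,a,c'$.
\begin{enumerate}
\item Every pivot has $a$ as a private vertex.
\item $\omega\le3$. This improves to $5/2$ if the end is not $c$-open, to
$2$ if it is $c$-narrow, to $3/2$ if it is $a$-narrow, and to $1/2$ if it is
clear.
\item If the end is passive, then $\omega\le1$. If it is passive and
$a$-narrow with $\omega=1$, then it has a spoke.
\end{enumerate}
\end{proposition}
\begin{proof}
(a) The only vertex of the band that $w$ need not dominate is~$a$.

(b) The interior neighbors of $c$ are linearly ordered, starting next
to~$w$. All but the last lie in a pocket that is cut off from $a$, so they
are never pivots. All but the first are guards, since a witness could not
dominate the first. So there are at most two, and only the last can be long.

The common interior neighbors of $w$ and $a$ are also linearly ordered,
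starting next to $c$, and only consecutive ones can be adjacent. All guards
are among them, and every guard dominates all deep vertices. So at most two
guards are deep or adjacent to~$c$.

Let $m,m'$ be deep clauses. A witness of $m$ contains no guard, so it
contains $a$ or has the pivot~$m'$. In both cases $m'\sim a$. Likewise
$m\sim a$, so the pivot is~$m'$. Hence there is no third deep clause. There
is no guard either: it would lie between $m$ and $m'$, be the only guard,
and dominate $m$ and $N[m']$, contrary to Lemma~\ref{lem:exchange}(c).

Thus $\delta\le3$, and $\delta\le2$ if $c$ has two interior neighbors. This
gives $\omega\le3$. Equality needs two spokes and a deep guard. That guard
is not adjacent to the first spoke, so the end is $c$-open. The bounds for
$c$-narrow and clear ends follow as well.

Suppose that the end is $a$-narrow and $\omega>3/2$. Then $\lambda=0$, and
the first three common neighbors of $w$ and $a$ are a spoke $z_1$ and deep
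vertices $z_2,z_3$. If $z_2$ is a guard, or if $z_3$ is a guard and there is
a fourth common neighbor, then the only neighbor of this guard outside
$N[a]$ is~$w$. So $w$ is private to it, and it dominates all interior
vertices.

Since $z_1\not\sim z_3$, the spoke $z_1$ is a clause. Its witness has the
pivot $z_2$ or $z_3$, so $z_2\sim z_3$. If $z_2$ is a guard, then the pivot
is $z_3$, and $z_2$ contradicts Lemma~\ref{lem:exchange}(c). Otherwise $z_3$
is a guard, and the pivot of a witness of $z_2$ is a common neighbor of $w$
and $a$ after~$z_3$. Then $z_3$ dominates $z_1$, a contradiction.

(c) There is no guard, so $c$ has at most one interior neighbor. By
Lemma~\ref{lem:passive} there is at most one deep vertex. If both exist,
then the deep vertex is adjacent to $a$, and the other vertex is an ear.
Both claims follow.
\end{proof}

\subsection{The Charge of a Triangle and the Size of Reduced Planar Graphs}

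A heavy end has a probe. Since a probe contains at most two vertices of
$J$, it has little left with which to dominate the other two ends.

\begin{lemma}\label{lem:spread}
Let the three ends belong to different bands. If $ab$ has a probe that
avoids the shared corners of the triangle, then one of $bc$ and $ca$ is
clear, or both are $w$-narrow, or both are $c$-narrow.
\end{lemma}
\begin{proof}
The probe avoids $u$ and~$v$. If its pivot is its only vertex in $J$, then
$w$ dominates the spokes and deep vertices of $bc$ and~$ca$. Otherwise it
has exactly one more vertex $t\in J$ and avoids $w$ too. If $t=c$, both ends
are $c$-narrow. Any other $t$ lies outside one of the two bands and its
boundary, and the end of that band is clear.
\end{proof}

\begin{proposition}\label{prop:triangle}
Every triangle satisfies $\ch(ab)+\ch(bc)+\ch(ca)\le8$.
\end{proposition}
\begin{proof}
We use the bounds of Lemma~\ref{lem:passive} and
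Propositions~\ref{prop:proper} and~\ref{prop:pinched} throughout. In
particular, the charge is at most $9/2$ for a proper end, at most $5/2$ for
a pinched end, and at most $1/2$ for a passive pinched end. It is $-1$ if
both sides of the band are pinched.

\medskip\noindent
{\bf Case 1: two ends, $ab$ and $bc$, belong to the same band.}
Then $u=w$, the end $ca$ is passive, $b$ is not shared, and every solution or
witness has at most one vertex in~$J$. If $ab$ and $bc$ are not proper, or
are both passive, the sum is at most $15/2$. Otherwise each has weight at
most $4$, as neither is $b$-open. If $a$ is not shared, then $ab$ is closed
and has weight at most $7/2$. The same holds for $c$ and~$bc$. If neither
$a$ nor $c$ is shared, a probe shows that $ca$ is clear. So according as
two, one, or none of $a,c$ are shared, the sum is at most $4+4-1$,
$4+\frac72+\frac12$, or $\frac72+\frac72+1$.

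\medskip
From now on the three bands are different. If one of them has two pinched
sides, the sum is at most $\frac92+\frac92-1$. So every end is proper or
pinched.

\medskip\noindent
{\bf Case 2: all ends are proper.}
No corner is shared. By Lemma~\ref{lem:exchange}(a), if $ab$ is not closed,
then $ca$ is $a$-narrow and $bc$ is $b$-narrow. If $ab$ is $a$-open, then
$bc$ is even clear. The same holds for all permutations of the corners.

If two ends are clear, the sum is at most $\frac92+2$. Suppose that only $bc$
is clear. Then $ab$ is not $b$-open and $ca$ is not $c$-open. If both are
closed, the sum is at most $\frac72+\frac72+1$. If, say, $ab$ is not closed,
then $ca$ is $a$-narrow, and the sum is at most $4+3+1$.

Now let no end be clear. Then no end is open at either corner. So every
weight is at most $4$, and it is at most $3$ if the end is narrow for one of
its corners.

Suppose that $\omega(ab)\ge7/2$. Then $ab$ is active, so $bc$ and $ca$ are
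both $w$-narrow or both $c$-narrow. If both are passive, the sum is at most
$4+2+2$. Let $ca$ be active. As $ab$ is not $b$-narrow,
Lemma~\ref{lem:spread} makes $ab$ and $bc$ both $v$-narrow. By
Proposition~\ref{prop:proper}(b), $ab$ is not closed. So $ca$ is $a$-narrow
and $bc$ is $b$-narrow. If they are both $c$-narrow, each has weight at
most~$2$. If they are both $w$-narrow, then $\omega(ca)\le3$ and
$\omega(bc)\le1$.

Finally, let all weights be at most $3$, and suppose that their sum
exceeds~$8$. Then all exceed $2$ and one equals~$3$. That end is active, so
the other two are narrow, and therefore active as well. By
Lemma~\ref{lem:spread}, each angle of the triangle has a vertex $t$, its
corner or its owner, such that both ends at this angle are $t$-narrow. Two of
these three vertices are of the same kind. The end between them has weight
at most $2$, a contradiction.

\medskip\noindent
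{\bf Case 3: at least two ends, $bc$ and $ca$, are pinched.}
We may assume that $ab$ is proper and that $bc$ and $ca$ have weight at
least $2$, since otherwise the sum is at most $\frac{15}2$ or
$\frac92+\frac52+1$. So both are active, and neither is narrow for the
corner at which it is pinched. It suffices to show $\omega(ab)\le5/2$. Up to
symmetry there are three possibilities.

If $ca$ is pinched at $a$ and $bc$ at $b$, then $c$ is not shared. A probe
of $ca$ avoids $a$ and $w$, so it contains $c$ or has a pivot at~$bc$. It
thus has two vertices in $J$, and $ab$ is $b$-narrow. Symmetrically $ab$ is
$a$-narrow, so $\omega(ab)\le2$.

If $ca$ is pinched at $a$ and $bc$ at $c$, then $b$ is not shared. A probe
of $bc$ avoids $c$ and $w$, so it has a pivot at~$ca$. It then avoids
$a,b,u,v$ and has no pivot at $ab$, so $ab$ is clear.

If both are pinched at $c$, then $a$ and $b$ are not shared. A probe of $ab$
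would need two further vertices of $J$, one for each of the other ends. So
$ab$ is passive.

\medskip\noindent
{\bf Case 4: only $ca$ is pinched, say at $a$.}
Then $b$ and $c$ are not shared. If $ab$ or $bc$ is clear, the sum is at most
$\frac92+1+\frac52$. So let neither be clear.

Let $S$ be a solution or a probe of $bc$ that contains two vertices of $J$,
neither of which is interior to the band of~$ab$. Then $S$ avoids $u,v,w$.
By Lemma~\ref{lem:exchange}(a), some required vertex $y\notin N[v]\cup N[w]$
is dominated only by these two vertices. If $b\notin S$, then $y=a$, so
$a\notin S$ and $ab$ is clear. Hence
\begin{equation}\label{eq:b}
\text{every such set $S$ contains $b$.}
\end{equation}
We obtain four facts.
\begin{itemize}
\item[(i)] Neither $bc$ nor $ca$ is $c$-open. So $\omega(bc)\le4$ and
$\ch(ca)\le2$.
\item[(ii)] If $bc$ is active, then $ca$ is $a$-narrow and $\ch(ca)\le1$.
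Indeed, a probe of $bc$ avoids $w$, and by~\eqref{eq:b} it avoids $c$ and has
no pivot at~$ca$.
\item[(iii)] If $ab$ is $b$-open, then $bc$ is $b$-narrow by
Lemma~\ref{lem:exchange}(a). So $\omega(bc)\le3$ by~(i).
\item[(iv)] If $bc$ is not closed and $ab$ is $v$-narrow, then $ab$ is
$b$-narrow, and so $\omega(ab)\le3$. To see this, take $S$ and $y$ as above.
If $a\notin S$, the claim is immediate. If $a\in S$, then $y\ne a$, and
$b,y,u$ is a path in the band of $ab$ that separates $a$ from~$v$. So no
spoke is adjacent to $a$, and $S$ shows that there is no deep vertex.
\end{itemize}

{\em Suppose first that $ca$ is clear or passive}, so that $\ch(ca)\le1/2$.
By (i) and (iii), the sum can exceed $8$ only if $\omega(ab)=\omega(bc)=4$
and $\omega(ca)=1$. Then $ab$ is not $b$-open, and $bc$ is active and not
closed. By (ii) and Proposition~\ref{prop:pinched}(c), $ca$ has a clause
spoke $z\sim a$. A solution for the edge $zc$ contains $c$ and avoids $a$
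and~$w$.

If $c$ is its only vertex in $J$, it also avoids $v$ or $u$, so $bc$ is
$c$-narrow or $ab$ is $v$-narrow. Otherwise, by~\eqref{eq:b}, its second
vertex in $J$ is a pivot at $ab$ or the corner $b$, so $bc$ is $c$-narrow or
$ab$ is $b$-narrow. By Proposition~\ref{prop:proper}(c) and (iv), each of
these outcomes makes one of the two weights smaller than~$4$.

{\em Suppose now that $ca$ is active and not clear.} Its probes avoid $a$,
so $ab$ and $bc$ are both $b$-narrow or both $v$-narrow. If $bc$ is passive,
then $\omega(bc)\le2$. Together with (i) and (ii), this gives
\[
\omega(bc)+\ch(ca)\le\max\{4,\ \omega(bc)+1\}.
\]
If both ends are $b$-narrow, then $\omega(ab)\le4$ and $\omega(bc)\le3$, and
we are done. Let both be $v$-narrow. If $bc$ is not closed, the sum is at
most $3+5$ by~(iv). If $bc$ is closed, then $\omega(bc)\le3$, and only
$\omega(ab)=9/2$ remains.

In that case $bc$ is $b$-narrow by~(iii). By the mirror image of
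Proposition~\ref{prop:proper}(a), $ab$ has a probe that avoids $a$. So $bc$
and $ca$ are both $w$-narrow or both $c$-narrow. The sum is then at most
$\frac92+1+2$ or $\frac92+2+\frac32$, respectively.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $D$ be a minimum dominating set and $k=|D|$. If $k\ge3$,
then~\eqref{eq:count} and Proposition~\ref{prop:triangle} give
\[
|V|\le k+11(2k-4)=23k-44 .
\]
If $k\in\{1,2\}$, add $3-k$ isolated vertices. The graph stays reduced, so
$|V|\le25-(3-k)\le23k$. To obtain the kernel for an instance $(G,k)$, reduce
$G$ by Theorem~\ref{thm:time} and answer ``no'' if more than $23k$ vertices
remain.
\end{proof}

\section{Concluding Remarks}\label{sec:concl}

The sphere entered the proof only through the number of triangles and
through orientability, which gives Proposition~\ref{prop:dec}(d). All other
topological arguments take place inside a disc. On the orientable surface of
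genus $g\ge1$ there are $2k-4+4g$ triangles, for every $k\ge1$. So the same
rules reduce a graph of genus $g$ to a subgraph with at most
$23\,\gamma(G)+44(g-1)$ vertices.

Unless $\mathrm{P}=\mathrm{NP}$, the optimal constant for planar graphs now
lies between $7/3$ and~$23$. We do not claim that $23$ is best possible even
for our two rules. In particular, we examine each triangle alone, although
the two ends of a band constrain each other. Whether a constant near $10$
can be achieved, as asked in~\cite{AFN}, remains open. Our count allows
almost $13k$ vertices even when every end is clear, so this would need a
further idea. It would also be useful to obtain the bound $23k$ with rules
as fast as those of~\cite{AFN,Bev}.

\end{document}
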